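\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\begin{center}{\large\bf #1}\end{center}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cl}{\mathrm{Cl}}
\begin{document}

\begin{center}
{\Large\bf Infinite-component Free Fields with a Double Symmetry in Any Space-time Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\begin{small}
In every space-time dimension $d\geq3$, we classify the first-order free fields that transform under an infinite multiplicity-free sum of finite-dimensional Lorentz representations, have a Hermitian matrix $\Gamma^0$, and admit a vector operator commuting with all $\Gamma^\mu$. No parity assumption is made. The solutions form three families, one realized over a sphere and two realized by Clifford multiplication over real Grassmannians. For $d=4$, this gives a complete proof of Slad's list and, once his restriction on bosonic parity is removed, one more series of Lagrangians. All the mass spectra are purely continuous.
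\end{small}

\head{1. Introduction}

After the work of Ginzburg and Tamm [1] on relativistic particles with internal states, Gelfand and Yaglom [2] described the Lorentz-invariant Lagrangians
\[
{\cal L}_0=\frac i2\big[(\Psi,\Gamma^\mu\partial_\mu\Psi)-(\partial_\mu\Psi,\Gamma^\mu\Psi)\big]-\kappa(\Psi,\Psi). \tag{1}
\]
When $\Psi$ transforms under an infinite direct sum $S$ of finite-dimensional representations, Lorentz invariance leaves infinitely many constants in $\Gamma^\mu$ free. Slad [3,4] proposed to fix them by a secondary symmetry
\[
\Psi\to\exp(-iD^\mu\theta_\mu)\Psi, \tag{2}
\]
where $D^\mu$ is a vector operator. Lagrangian (1) with $\kappa\neq0$ has this symmetry when $D^\mu$ is symmetric for the form $(\,,)$ and
\[
[\Gamma^\mu,D^\nu]=0. \tag{3}
\]

In [4], Slad listed the solutions of (3) for $d=4$, assuming that $S$ is multiplicity-free, $\Gamma^0$ is Hermitian, and the operators have definite parity. They occur on a series of representations $S^{k_1}$ and on two isolated ones, $S^F$ and $S^B$. The completeness of the list is only outlined there, and the continuity of the mass spectrum is stated without proof. The list underlies his later work on interactions and hadron masses [5--7]. We know of no complete proof of it and of no treatment of any other dimension.

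Here we solve the problem for all $d\geq3$ without parity assumptions. The theorem in Section 5 says that, after passing to the compact form of the Lorentz group, there are exactly three families.

In family I, $S$ is an irreducible homogeneous bundle over the sphere $\mathbb S^{d-1}$. One of the operators $\Gamma,D$ is multiplication by the point of the sphere. The other is a combination of it and a Pauli--Lubanski vector.

In family II, $d$ is even and $S$ consists of spinor-valued functions of a $k$-plane in $\mathbb R^d$, where $2\leq k\leq d-2$. The two operators are given by the Dirac matrices along the plane and across it.

In family III, $S$ is the bundle of Clifford algebras of the $k$-planes, where $2\leq k\leq d/2$. The two operators are left and right multiplication.

Thus $S^F$ and $S^B$ are the first members, $d=4$ and $k=2$, of two infinite families.

We do not solve the full system of equations for the matrix elements. Instead, a limit of large representations lowers $d$ by two and shows inductively that one of the operators satisfies Clifford relations with central coefficients. The rest follows from the theory of induced representations.

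Several ingredients are known. The computation in Lemma 1 is that of Young's orthogonal form, as extended by Nazarov [8]. Our limit is a variant of the coherent-state classical limit [9]. We use Mackey's imprimitivity theorem [10] and Deitmar's criterion [11]; see [12] for a recent classification of bundles satisfying that criterion over Hermitian symmetric spaces. The bundles of family III are of the kind used in the models of Bernstein, Gelfand and Gelfand [13], and their fibres carry the two commuting Clifford actions of K\"ahler [14] (see also [15]). For $d=4$, Slad [5] found that $D^\mu D_\mu$ is a scalar, and he found identities on $S^F$ and $S^B$ that are instances of the Clifford relations below.

\head{2. Lorentz group representations and vector operators in $d$ dimensions}

The finite-dimensional representations of the Lorentz group are those of $K=\Spin(d)$. We denote the irreducible ones by $V_\lambda$, where $\lambda=(\lambda_1,\ldots,\lambda_n)$ is the highest weight and $n=[d/2]$. For $d=4$, the labels of [2,4] are $(l_0,l_1)=(\lambda_2,\lambda_1+1)$.

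The word ``Hermitian'' refers to a positive $K$-invariant scalar product $\langle\,,\rangle$; for $d=4$, the canonical basis of [2,4] is orthonormal for it. The boost generators are Hermitian. Hence, if $\Gamma^0$ is Hermitian, the operators
\[
X_j=i\Gamma^j\quad(j<d),\qquad X_d=\Gamma^0
\]
form a Hermitian vector operator of $K$. We write $X(v)=\sum v_aX_a$ and $X\cdot X=\sum X_a^2$. Direct sums are algebraic, and induced representations consist of $K$-finite sections.

Let $\delta_i$ be the unit weights. The product $V_\lambda\otimes\mathbb C^d$ contains, once each, the $V_\mu$ with dominant $\mu=\lambda\pm\delta_i$. It also contains $V_\lambda$ once if $d$ is odd and $\lambda_n>0$. We call these transitions $\lambda\to\mu$ {\it steps}, and call $\lambda\to\lambda$ a {\it loop}. The {\it content} of a step is $\frac12[C(\mu)-C(\lambda)]$, where $C(\lambda)=\sum\lambda_i(\lambda_i+d-2i)$ is the Casimir operator. With $\ell_i=\lambda_i+d/2-i$, the step $\pm\delta_i$ has content $\pm\ell_i+\frac12$. Only loops and the steps $\lambda_n=\mp\frac12\to\pm\frac12$ have content zero.

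Let $S$ be multiplicity-free, and fix isometric intertwiners $V_\lambda\to V_\mu\otimes\mathbb C^d$. Regarded as a map $S\to S\otimes\mathbb C^d$, the operator $X$ is given by one coefficient $x_{\lambda\mu}$ for each step. We set it to zero if $V_\lambda$ or $V_\mu$ is absent from $S$. On $V_\lambda$ we have $X\cdot X=\sum_\mu|x_{\lambda\mu}|^2$. Hermiticity gives
\[
x_{\mu\lambda}=b_{\lambda\mu}\,\overline{x_{\lambda\mu}},\qquad |b_{\lambda\mu}|^2=\dim V_\lambda/\dim V_\mu, \tag{4}
\]
where $b_{\lambda\mu}$ does not depend on $X$.

We now define the three families of commuting Hermitian vector operators $X,Y$.

{\bf Family I}. Let $S=\Ind_{\Spin(d-1)}^KV_\sigma$, with $V_\sigma$ irreducible. By the branching rule, $S$ contains once each $V_\lambda$ such that $\lambda$ interlaces $\sigma$. Let $P(v)$ be multiplication by $p\cdot v$, where $p\in\mathbb S^{d-1}$. If $d$ is even and $\sigma_{n-1}>0$, then $V_\sigma$ carries a nonzero Hermitian vector operator of $\Spin(d-1)$, unique up to a real factor. Placing it on each tangent space of the sphere defines a vector operator $W$ on $S$ with no component along $p$. In all other cases we put $W=0$. The family consists of
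\[
(X,Y)=(P,\ aP+bW)\quad\mbox{and}\quad(X,Y)=(aP+bW,\ P),
\]
with real $a,b$ and $aP+bW\neq0$.

Below, $\Pi$ denotes an unoriented $k$-plane in $\mathbb R^d$ and also the orthogonal projection onto it.

{\bf Family II}. Let $d$ be even and $2\leq k\leq d-2$. Let $S$ consist of functions of $\Pi$ with values in the Dirac spinors. With Hermitian Dirac matrices $\gamma$ and chirality matrix $\gamma_*$, put
\[
X(v)=\gamma(\Pi v),\qquad Y(v)=i\gamma_*\gamma(v-\Pi v).
\]

{\bf Family III}. Let $2\leq k\leq d/2$. Let $S$ consist of sections $\psi(\Pi)\in\Cl(\Pi)$ of the bundle of complex Clifford algebras, in which $v^2=|v|^2$. Put
\[
X(v)\psi=(\Pi v)\,\psi,\qquad Y(v)\psi=\psi\,(\Pi v).
\]

\head{3. Restrictions that follow from the secondary symmetry}

We impose four conditions.

{\bf Condition 1}. $S$ is an infinite direct sum of pairwise inequivalent finite-dimensional irreducible representations.

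{\bf Condition 2}. $S$ is not a sum of two nonzero subrepresentations invariant under both $\Gamma$ and $D$.

{\bf Condition 3}. The vector operators $\Gamma$ and $D$ are nonzero and satisfy (3).

{\bf Condition 4}. $\Gamma^0$ is Hermitian, and $D^0$ is Hermitian or anti-Hermitian.

In [4], Condition 2 is imposed on $\Gamma$ alone, which is a stronger requirement. In that case the hypothesis on $D^0$ costs nothing, because the Hermitian and anti-Hermitian parts of any solution $D$ of (3) are again solutions.

We construct a Hermitian vector operator $Y$ from $D$ or $iD$ in the same way as $X$ from $\Gamma$. By a {\it pair} we mean two nonzero Hermitian vector operators with $[X_a,Y_b]=0$ on a multiplicity-free representation of $K$. For the induction, we allow $d=2$ and finite sums.

The {\it vertices} of a pair are the weights $\lambda$ occurring in $S$. A step is an {\it $X$-edge} if $x_{\lambda\mu}\neq0$ and a {\it $Y$-edge} if $y_{\lambda\mu}\neq0$. An edge is {\it mixed} if it is both, and {\it pure} otherwise. By (4), these notions do not depend on direction. Condition 2 says that this graph is connected.

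For a path $\pi=(\lambda\to\mu\to\nu)$ with $\nu\neq\lambda$, put
\[
\pi^\pm=x_{\lambda\mu}y_{\mu\nu}\pm y_{\lambda\mu}x_{\mu\nu}.
\]
There is at most one other two-step path from $\lambda$ to $\nu$, obtained by interchanging the steps.

{\bf Lemma 1}. {\it Let $r$ be the content of the second step of $\pi_1$ minus that of the first. If there is no other path, then $\pi_1^+=0$ or $\pi_1^-=0$, and the latter holds when the two steps are equal. If there is a second path $\pi_2$, then}
\[
(1\mp1/r)\,\pi_1^\pm=\pm\rho\,\pi_2^\pm,\qquad|\rho|^2=1-1/r^2>0. \tag{5}
\]

{\bf Proof}. The paths label an orthonormal basis of ${\rm Hom}_K(V_\lambda,V_\nu\otimes\mathbb C^d\otimes\mathbb C^d)$. Commutativity means that the transposition $s$ of the two vector factors takes $(x_{\lambda\mu}y_{\mu\nu})_\mu$ to $(y_{\lambda\mu}x_{\mu\nu})_\mu$.

Number the three factors $0,1,2$, and define $\Omega_{ij}$ by $C_{i+j}=C_i+C_j+2\Omega_{ij}$. Let $c_1,c_2$ be the diagonal matrices of the contents of the first and second steps. Then
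\[
\Omega_{01}=-c_2-\tfrac{d-1}2,\qquad\Omega_{02}+\Omega_{12}=-c_1-\tfrac{d-1}2,\qquad\Omega_{02}=s\,\Omega_{01}s.
\]
Also $\Omega_{12}=s$, since $\nu\neq\lambda$ excludes the trace part of $\mathbb C^d\otimes\mathbb C^d$. Hence $c_2s-sc_1=1$, and the diagonal entry of $s$ at $\pi_1$ is $1/r$.

The matrix $s$ is a Hermitian involution. For one path it equals $\pm1$, and equal steps have $r=1$. For two paths its rows are $(1/r,\rho)$ and $(\bar\rho,-1/r)$, which gives (5).

It remains to check that $|r|>1$ for two paths. For nonzero steps $\alpha,\beta$, we have $r=(\ell,\beta-\alpha)$. The integers $r$, $r-1$, $r+1$ are nonzero because $\ell$, $\ell+\alpha$, $\ell+\beta$ are regular. If one step is a loop, both ends of the other step admit loops, and its content has modulus at least $3/2$. $\Box$

{\bf Lemma 2}. {\it In a connected pair, the following statements hold, also with $X$ and $Y$ interchanged.}

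(a) {\it If an edge $\lambda\mu$ has $y=0$ and $\mu\nu$ is a $Y$-edge, then the second path from $\lambda$ to $\nu$ exists and both its edges are mixed.}

(b) {\it The $Y$-edges alone connect the graph. For every edge there is a mixed edge with the same step and the same content.}

(c) {\it A $K$-invariant operator commuting with $Y$ is a scalar. In particular, $X\cdot X$ is a scalar and $X$ is bounded.}

{\bf Proof}. In (a), $\pi_1^+=\pi_1^-\neq0$. By Lemma 1, a second path exists and $|\pi_2^+|\neq|\pi_2^-|$. Hence both products in $\pi_2^\pm$ are nonzero.

The operator $Y\cdot Y$ is a scalar on each vertex and commutes with $X$, so it is constant along $X$-edges. The vertices without $Y$-edges therefore form a union of components, and this union is empty. So (a) applies to every edge with $y=0$. It joins the ends of that edge by three $Y$-edges, and the middle one is mixed and parallel to it. This proves (b), and (c) follows. $\Box$

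{\bf Lemma 3}. {\it A finite connected pair has a loop, so $d$ is odd. Its space is a tensor product of two irreducible representations, with $X$ acting on the first and $Y$ on the second.}

{\bf Proof}. By Lemma 2(c), the $K$-invariants in the algebra generated by $X$ are scalars. The connected group $K$ fixes the minimal central projections of this algebra, so it is a full matrix algebra. Thus $S=F\otimes F'$, where $F,F'$ are representations of a cover of $K$, with $X$ acting on $F$ and $Y$ on $F'$. Both are irreducible by Lemma 2(c).

Let $v,v'$ be their highest vectors. An operator on $F$ is determined by its expectation values on the orbit $Kv$. Hence $\langle v,X_av\rangle\neq0$ for some $a$, and the vertex containing $v\otimes v'$ has a loop. $\Box$

Write $\lambda=(t,\lambda')$ with $t=\lambda_1$. We call the steps $\pm\delta_1$ {\it vertical} and all others {\it horizontal}.

{\bf Lemma 4}. {\it In an infinite connected pair with $d\geq3$, every vertex has an upward vertical edge. The ratio $A=y/x\in\mathbb C\cup\{\infty\}$ on this edge depends only on $\lambda'$.}

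{\bf Proof}. Suppose that $\lambda$ has an upward edge and $\mu\lambda$ is a horizontal edge. We claim that $\mu$ has an upward edge and that $\mu+\delta_1$ is joined to $\lambda+\delta_1$ by horizontal edges.

This follows from (5) for the path $\mu\to\lambda\to\lambda+\delta_1$, unless both its edges are pure of the same kind, say with $y=0$. In that case take a $Y$-edge $\lambda\nu$. It is horizontal, by Lemma 2(a) applied to the vertical edge. The same lemma gives mixed horizontal edges $\nu\mu'$ and $\mu'\mu$. Along the path $\lambda,\nu,\mu',\mu$ the exceptional case does not arise, and the claim follows.

Consider the components of the graph formed by horizontal edges. By the claim, either a component has no upward edge, or all its vertices have upward edges leading into a single component. If some component had no upward edge, connectedness would place all the others below it. Then $\lambda_1$ would be bounded and $S$ finite. The last assertion is Lemma 1 for equal steps. $\Box$

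We call the set of vertices with a given $\lambda'$ a {\it line}.

\head{4. Large representations and the Clifford relations}

We say that $X$ is of {\it Clifford type} if every anticommutator $\{X_a,X_b\}$ commutes with every $X_c$. This includes the case of commuting components. In this section the pair is infinite and connected.

Take two lines $\lambda'$ and $\lambda'+\beta$, where $\beta$ is a horizontal step of content $w$, possibly a loop. Assume that their ratios $A,A'$ are neither $0$ nor $\infty$. Let $x_t,y_t$ be the coefficients of $\beta$ at height $t$. Let $\xi_t,\xi'_t$ be the $X$-coefficients of the two upward steps from that height, and $\tilde\xi_t,\tilde\xi'_t$ those of the reversed steps. Put
\[
u=t+(d-1)/2,\qquad r=w-u,\qquad r'=w+u.
\]
For large $t$, Eq.~(5) for the two diagonals of this square reads
\[
(1\mp1/r)\,\xi_t\,(y_{t+1}\pm Ax_{t+1})=\rho\,\xi'_t\,(y_t\pm A'x_t), \tag{6}
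\]
\[
(1\mp1/r')\,\tilde\xi_t\,(y_t\pm\bar Ax_t)=\rho'\,\tilde\xi'_t\,(y_{t+1}\pm\bar A'x_{t+1}). \tag{7}
\]

{\bf Lemma 5}. (a) {\it Let $|A|=|A'|=1$ and $w\neq0$, and put $B_t=y_t/x_t$. Then $B_tB_{t+1}$, where defined, has a limit as $t\to\infty$.}

(b) {\it Let $A=A'$, and suppose that $|x_t|+|y_t|$ does not tend to zero. Then there is a sign $\varepsilon$ such that, for large $t$,}
\[
y_t=\varepsilon Ax_t,\qquad\theta_t\equiv|\xi'_t/\xi_t|=1+\varepsilon/t+O(t^{-2}).
\]
{\it In particular, $\beta$ is not a loop.}

{\bf Proof}. (a) Write $B=B_t$, $B'=B_{t+1}$ and $\zeta=AA'$. Cross-multiplying the two sign choices in (6), and then in (7), gives
\[
r(AB-A'B')=BB'-\zeta,\qquad r'(\bar AB'-\bar A'B)=BB'-\bar\zeta.
\]
Multiply the second equation by $\zeta$ and eliminate $AB-A'B'$. The result is
\[
BB'=\frac{w(1+\zeta)-u(1-\zeta)}{w(1+\zeta)+u(1-\zeta)}.
\]
This tends to $-1$ if $\zeta\neq1$ and equals $1$ if $\zeta=1$.

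(b) By Weyl's formula, $\dim V_{(t,\lambda')}$ is a polynomial in $t$ whose degree does not depend on $\lambda'$. Hence (4) gives $|\tilde\xi'_t/\tilde\xi_t|=\theta_t(1+O(t^{-2}))$. Equations (6) and (7) yield
\[
\begin{aligned}
|y_{t+1}\pm Ax_{t+1}|&=\theta_t\,\big(1\mp t^{-1}+O(t^{-2})\big)\,|y_t\pm Ax_t|,\\
|y_{t+1}\pm\bar Ax_{t+1}|&=\theta_t^{-1}\big(1\mp t^{-1}+O(t^{-2})\big)\,|y_t\pm\bar Ax_t|.
\end{aligned} \tag{8}
\]
Let $\Theta_t$ be the product of the factors $\theta$ from some fixed large height up to $t-1$. Then
\[
|y_t\pm Ax_t|\sim C_\pm\Theta_t\,t^{\mp1},\qquad|y_t\pm\bar Ax_t|\sim C'_\pm\Theta_t^{-1}t^{\mp1},
\]
where a zero constant means exact vanishing. Thus $(|x_t|+|y_t|)^2$ is comparable to
\[
(C_+t^{-1}+C_-t)(C'_+t^{-1}+C'_-t).
\]
It is bounded and does not tend to zero, so exactly one of $C_-,C'_-$ vanishes.

If $C_-=0$, then $y_t=Ax_t$. The constant ratio $|A+\bar A|/|A-\bar A|$ is then $O(t^{-2})$, so $\bar A=-A$. Comparing the two nontrivial equations (8) gives $\theta_t=1+1/t+O(t^{-2})$. If $C'_-=0$, the same argument gives $y_t=\bar Ax_t=-Ax_t$ and $\theta_t=1-1/t+O(t^{-2})$. For a loop, $\theta_t=1$, so neither case is possible. $\Box$

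We next construct the limit $t\to\infty$. Let $h$ be the Hermitian generator of rotations in the plane $12$, and let $K'=\Spin(d-2)$ act on the other coordinates. Put $X_\pm=X_1\pm iX_2$, with $[h,X_\pm]=\pm X_\pm$, and $X_\perp=(X_3,\ldots,X_d)$. The subspace $T_\lambda\subset V_\lambda$ on which $h=\lambda_1$ is the irreducible $K'$-module of highest weight $\lambda'$. We have
\[
C=h(h+d-2)+C'+\sum_aE_a^\dagger E_a, \tag{9}
\]
where $C'$ is the Casimir operator of $K'$ and the generators $E_a$ raise $h$ by one and annihilate $T_\lambda$.

Let $\psi\in T_{(t,\lambda')}$ be a unit vector, with $\lambda'$ fixed. Let $Z$ be $X_\pm$, $Y_\pm$ or a component of $X_\perp$ or $Y_\perp$. The component $\varphi$ of $Z\psi$ in $V_\mu$ is an eigenvector of $h$. If it does not lie in $T_\mu$, the eigenvalue is at most $\mu_1-1$, and (9) gives
\[
\sum\|E_a\varphi\|^2\geq(2t-O(1))\|\varphi\|^2.
\]
But $E_a\varphi$ is a component of $[E_a,Z]\psi$, which is bounded. Therefore $\|\varphi\|=O(t^{-1/2})$. In other words, $X$ and $Y$ preserve $\bigoplus T_\lambda$ asymptotically.

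By a diagonal argument, choose $t_j\to\infty$ so that all blocks of $X$ and $Y$ between the spaces $T_{(t_j+m,\lambda')}$, $m\in\mathbb Z$, converge. We obtain operators, denoted by the same letters, on a {\it limit space} with vertices $(m,\lambda')$. By the estimate above, they satisfy every polynomial identity satisfied by the original operators. In particular, they are Hermitian, $[X_a,Y_b]=0$, and $X\cdot X$ and $Y\cdot Y$ are scalars.

The operators $X_\pm,Y_\pm$ shift $m$ by $\pm1$ and preserve $\lambda'$. On each level $m$, the operators $X_\perp,Y_\perp$ are vector operators of $K'$ on a multiplicity-free space. Before the limit, corresponding blocks of $X$ and $Y$ are the coefficients $x$ and $y$ times one and the same contraction. Hence the ratios $y/x$ pass to the limit, and a nonzero limit block comes from a coefficient that does not tend to zero.

Put $R_{abc}=[\{X_a,X_b\},X_c]$. By Lemma 2(c), the operator $\sum R_{abc}^\dagger R_{abc}$ is a scalar on $S$, and it equals the same scalar on the limit space. Consequently,

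\medskip\noindent
$(*)$ {\it if $X$ is of Clifford type on a nonzero $X$-invariant subspace of the limit space, then it is of Clifford type on $S$. The same holds for $Y$.}
\medskip

{\bf Proposition}. {\it In every infinite connected pair with $d\geq2$, at least one of $X,Y$ is of Clifford type.}

{\bf Proof}. If $X$ has only two components and $X_1^2+X_2^2$ is a scalar, then $X_1^2$ and $X_2^2$ commute with $X_1$ and $X_2$. So does $\{X_1,X_2\}$, since for example $[\{X_1,X_2\},X_1]=[X_2,X_1^2]$. This settles $d=2$. For $d\geq3$ we use induction and work in the limit space.

{\it Step 1}. Suppose that at no vertex are $X_\perp$ and $Y_\perp$ both nonzero. If $X_\perp=0$ everywhere, the two-component argument and $(*)$ apply to $X$. Otherwise, take a vertex at which $X_\perp\cdot X_\perp>0$. This operator commutes with $Y$, so it is positive on the $Y$-invariant subspace generated by that vertex. There $Y_\perp=0$, and the same argument applies to $Y$.

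{\it Step 2}. We may now assume that some level $m$ has a connected component $G$ on which $X_\perp,Y_\perp$ form a pair.

The limit has no mixed loops. Indeed, a line carrying a mixed loop has $A\neq0,\infty$ by Lemma 2(a), and then Lemma 5(b) applies. This excludes the present case for $d=3$, where the only horizontal steps are loops. For $d\geq4$, Lemma 2(b) shows that $G$ has no loops at all, and Lemma 3 shows that $G$ is infinite. In particular, $G$ has edges of nonzero content.

If $X_\pm$ and $Y_\pm$ all vanish on $G$, then $G$ is invariant, and the induction hypothesis and $(*)$ finish the proof.

{\it Step 3}. Otherwise, we may assume that $X_+$ or $X_-$ is nonzero on $G$. The operators $X_\mp X_\pm$ commute with $Y_\perp$, and the operators $Y_\mp Y_\pm$ commute with $X_\perp$. By Lemma 2(b), they are constant on $G$. Hence $|A|$ is finite and has the same value on all lines through $G$. This value is nonzero, since by Lemma 2(a) two lines joined by a $Y$-edge cannot both have $A=0$. We rescale $Y$ so that $|A|=1$.

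On these lines, $[X_+,Y_-]=0$ gives $X_+X_-=X_-X_+$. Therefore, on the sum of these lines,
\[
X_+=\xi\,{\cal U},\qquad Y_+=\xi\,{\cal A}\,{\cal U}.
\]
Here $\xi>0$ is a constant, ${\cal U}$ is a unitary shift of $m$, and ${\cal A}$ is multiplication by $A(\lambda')$. The sum of the lines is invariant under $X_\perp$ and $Y_\perp$, since they commute with $Y_\pm$ and $X_\pm$ respectively.

Identify the levels by ${\cal U}$. Then $Y_\perp$ is the same on all levels, and the restrictions $X^{(m)}$ of $X_\perp$ satisfy
\[
X^{(m+1)}={\cal A}X^{(m)}{\cal A}^{-1}.
\]
Thus, from one level to the next, the $X$-coefficient of an edge is multiplied by $q=A'/A$.

{\it Step 4}. We show that either $q=1$ on all $X$-edges of $G$ or $q=-1$ on all of them.

On a mixed edge of nonzero content, the limiting ratios at successive levels are $B$, $B/q$, $B/q^2$. Lemma 5(a) then gives $q^2=1$.

The Hermitian vector operator $X^{(m+2)}-X^{(m)}$ commutes with $Y_\perp$, is supported on $X$-edges, and vanishes on all mixed edges of nonzero content. If it were nonzero, it would form a connected pair with $Y_\perp$, and this would contradict Lemma 2(b). So $q=\pm1$ on every $X$-edge.

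Take a mixed edge, and let $q_0$ be its value of $q$. The operator $Z=X^{(m)}-q_0X^{(m+1)}$ commutes with $Y_\perp$, and its edges are the $X$-edges with $q=-q_0$. If $Z\neq0$, every vertex has a $Z$-edge. Lemma 2(a) for the pair $(Z,Y_\perp)$ then joins the ends of the chosen edge by three $Z$-edges. This gives $q_0=(-q_0)^3$, which is impossible. So $Z=0$.

{\it Step 5}. Let $q=-1$. The $X$-edges connect $G$, and every edge changes the sum of the entries of $\lambda'$ by $\pm1$. Hence ${\cal A}$ changes sign across every edge. It follows that $X_1,X_2$ commute with each other and anticommute with $X_\perp$. The same is true of $Y$. By induction, one of $X_\perp,Y_\perp$ is of Clifford type on $G$. The corresponding full operator is then of Clifford type on the sum of the lines, and $(*)$ applies.

{\it Step 6}. Let $q=1$. Then $A$ is constant on $G$, and Lemma 5(b) assigns a sign $\varepsilon$ to each directed edge. The product of the ratios $\theta_t$ around a closed path is one, so the sum of the signs around it is zero. Thus $\varepsilon$ is the increment of an integer-valued function $\phi$ on $G$, and
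\[
X_\perp=N+N^\dagger,\qquad Y_\perp=A(N-N^\dagger),
\]
where the bounded operators $N_a$ raise $\phi$ by one.

The part of $[X_a,Y_b]=0$ that raises $\phi$ by two gives $[N_a,N_b]=0$. The part that preserves $\phi$ gives, for $a=b$, the equality $[N_a,N_a^\dagger]=0$. By Fuglede's theorem [16], a bounded operator commuting with a normal operator also commutes with its adjoint. Hence the components of $X_\perp$ commute. They also commute with the normal operator $X_+$, because $q=1$. So $(*)$ applies once more. $\Box$

\head{5. Consequences of the double symmetry for the free field}

We first record a form of Deitmar's criterion [11]. Let $L\subset K$ be the stabilizer of a $k$-plane $\Pi$, and let $p=\min(k,d-k)$. Choose any orthonormal vectors $e_1,\ldots,e_p\in\Pi$ and $f_1,\ldots,f_p\in\Pi^\perp$, and let $R$ be the orthogonal complement of all of them. The stabilizer $M\subset L$ of a generic tangent vector $\xi=\sum\xi_i\,e_i\wedge f_i$ of $K/L$ is generated by $\Spin(R)$ and the elements that reverse $e_i$ and $f_i$ simultaneously.

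{\bf Lemma 6}. {\it For a finite-dimensional representation $U$ of $L$, the representation $\Ind_L^KU$ is multiplicity-free if and only if the $M$-invariant operators on $U$ commute.}

{\bf Proof}. Suppose that $\Ind_L^KU$ is multiplicity-free. Then its invariant differential operators commute, and so do their principal symbols. Every homogeneous $L$-equivariant polynomial from the tangent space to ${\rm End}\,U$ is such a symbol. By polynomial approximation on the orbit $L\xi$ and averaging, the values of these polynomials at $\xi$ span the $M$-invariant operators.

Conversely, use the Iwasawa decomposition $\mathfrak k_{\mathbb C}=\mathfrak l_{\mathbb C}+\mathfrak a_{\mathbb C}+\mathfrak n$. It shows that $V_\lambda$ is generated over $L$ by $V_\lambda^{\mathfrak n}$, which is an irreducible $M$-module. So ${\rm Hom}_L(V_\lambda,U)$ embeds in ${\rm Hom}_M(V_\lambda^{\mathfrak n},U)$, which has dimension at most one. $\Box$

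Now take an infinite connected pair with $d\geq3$. By the Proposition, we may assume that $X$ is of Clifford type, interchanging $X$ and $Y$ if necessary.

{\it The commutative case}. If the $X_a$ commute, their joint spectrum is a sphere, which we normalize to radius one. The imprimitivity theorem [10] gives $S=\Ind_{\Spin(d-1)}^KU$ and $X=P$, with $Y$ acting on the fibres. By Lemma 2(c), $U$ is irreducible. The component of $Y$ along the point of the sphere is therefore a scalar, and its tangential part is a multiple of $W$. The pair belongs to family I.

{\it Reduction to a Grassmannian}. In general, the operators $Q_{ab}=\frac12\{X_a,X_b\}$ commute with each other and with $X$ and $Y$. The invariants ${\rm tr}\,Q^j$ are scalars, so the joint spectrum of $Q$ is the $K$-orbit of one symmetric matrix $Q^0$. Let $L$ be its stabilizer. By the imprimitivity theorem, $S=\Ind_L^KU$, and $X,Y$ come from commuting $L$-covariant operators on $U$ with $\{X_a,X_b\}=2Q^0_{ab}$.

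By Lemma 2(c), $U$ is irreducible under $L$ and $X$ together. Since $X$ generates a finite-dimensional algebra on $U$, the space $U$ is finite-dimensional. Since $S$ is infinite, $Q^0$ is not a scalar.

Suppose that $Q^0$ has at least three eigenspaces. Let $\xi_{ij}$ be the block of a tangent vector that connects the $i$th and $j$th of them. The functions $|\xi_{12}|^2$ and $|\xi_{23}|^2$ are the symbols of invariant second-order operators. The symbol of their commutator is a nonzero multiple of ${\rm tr}(\xi_{12}\xi_{23}\xi_{31})$. This is impossible on a multiplicity-free space.

Hence $Q^0$ has exactly two eigenspaces, $\Pi$ and $\Pi^\perp$, and Lemma 6 applies. We use it in the following form: {\it if two $M$-invariant operators anticommute and one is invertible, then the other is zero.} Any product of two of the operators $X(e_i),X(f_i),Y(e_i),Y(f_i)$ with the same $i$ is $M$-invariant.

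{\it The operator $X$}. Suppose that both eigenvalues of $Q^0$ are nonzero. Then $X(e_1)X(f_1)$ is invertible and anticommutes with $X(e_1)Y(e_1)$ and $X(e_1)Y(f_1)$. Since $e_1$ and $f_1$ are arbitrary, this gives $Y=0$, a contradiction.

So, after rescaling, $X$ gives Clifford generators on $\Pi$ and vanishes on $\Pi^\perp$. If $k=\dim\Pi=1$, we are in the commutative case. Let $k\geq2$.

Suppose that $k>d/2$, so that $R\subset\Pi$ and $0<\dim R=2k-d<k$. The product $\omega_R$ of the operators $X(v)$ over an orthonormal basis of $R$ is invertible and $M$-invariant. If $d$ is odd, it anticommutes with $X(e_1)Y(e_1)$ and $X(e_1)Y(f_1)$, which again gives $Y=0$. If $d$ is even, it anticommutes with the $M$-invariant sum $\sum X(v)Y(v)$ over the same basis. The operator-valued quadratic form $X(v)Y(v)$ on $\Pi$ then has zero trace on every subspace of dimension $2k-d$, and so it vanishes. We have shown that
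\[
k>d/2\quad\Longrightarrow\quad d\mbox{ is even and }Y\mbox{ vanishes on }\Pi. \tag{10}
\]
For $k=d-1$, the components of $Y$ therefore commute, and the pair belongs to family I. It remains to treat $2\leq k\leq d-2$, when $p\geq2$.

{\it The operator $Y$}. The operators $X(e_i)Y(e_i)$ and $X(e_i)Y(f_i)$ all commute. Hence $Y(e_1)$ commutes with $Y(f_1)$, while $Y(e_1)$ and $Y(f_1)$ anticommute with $Y(e_2)$ and $Y(f_2)$. The frames are arbitrary, so $Y(e)Y(f)=0$ for all $e\in\Pi$ and $f\in\Pi^\perp$.

The sums $\sum Y(v)^2$ over orthonormal bases of $\Pi$ and of $\Pi^\perp$ are $L$-invariant and commute with $X$. They are therefore scalars, and their product is zero. Thus $Y$ is supported on a single space $\Pi'$, equal to $\Pi$ or $\Pi^\perp$.

Orthogonal vectors of $\Pi'$ give anticommuting operators. Applying this to $v\pm v'$ for orthonormal $v,v'$, we get $Y(v)^2=Y(v')^2$. So, after rescaling, $Y$ gives Clifford generators on $\Pi'$.

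If $\Pi'=\Pi$, then (10) gives $k\leq d/2$. If $\Pi'=\Pi^\perp$, then $d$ is even: otherwise the argument for (10) would apply to whichever of $X,Y$ is supported on the larger space. In both cases, $k'=\dim\Pi'$ has the parity of $k$.

{\it The fibre}. Let $v,v'$ be orthonormal vectors, both in $\Pi$ or both in $\Pi^\perp$. The generator of rotations in their plane acts on $U$ as
\[
\tfrac12X(v)X(v')+\tfrac12Y(v)Y(v')+J(v,v'), \tag{11}
\]
where the remainder $J$ is $L$-covariant and commutes with $X$ and $Y$. Let $J$ denote either $J(e_1,e_2)$ or $J(f_1,f_2)$. Then $JX(e_1)X(e_2)$ is $M$-invariant. It anticommutes with $X(e_1)Y(e_1)$ and $X(e_1)Y(f_1)$, and one of these is invertible. Hence $J=0$.

Thus the identity component $L^\circ$ acts through the algebra ${\cal B}=\Cl(\Pi)\otimes\Cl(\Pi')$ in a prescribed way. The group $L$ has one more component. An element $g$ of it reverses the orientations of both $\Pi$ and $\Pi'$, so it changes the signs of both volume elements $\omega_X,\omega_Y\in{\cal B}$. The space $U$ is a simple module over ${\cal B}\oplus{\cal B}g$.

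If $k$ is even, ${\cal B}$ is a full matrix algebra. There are two simple modules, which differ in the sign of $g$. Conjugation by $\omega_X$ changes the signs of $g$ and $X$ and preserves $Y$.

If $k$ is odd, ${\cal B}$ has four simple modules, labelled by the signs of $\omega_X$ and $\omega_Y$, and $g$ permutes them in two pairs. So ${\cal B}\oplus{\cal B}g$ again has two simple modules, which differ in the sign of $\omega_X\omega_Y$.

In either case there are exactly two possibilities for $U$. They have dimension $2^{(k+k')/2}$ and are related by $X\to-X$. The fibres of family II (for $\Pi'=\Pi^\perp$) and family III (for $\Pi'=\Pi$) have this dimension and satisfy (11) with $J=0$. Hence the pair belongs to one of these families. The result is symmetric in $X$ and $Y$, so the initial interchange is harmless.

{\it Existence}. Family I is multiplicity-free, and the imprimitivity theorem shows that $P$ alone connects its graph.

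In family III, the group $M$ acts on the monomials in $e_1,\ldots,e_k$ by distinct characters. In family II, each joint eigenspace of the commuting elements $\gamma(e_i)\gamma(f_i)$ of $M$ is the sum of the two half-spin modules of $\Spin(R)$, or is one-dimensional if $R=0$. By Lemma 6, both families are multiplicity-free. They are also connected: an invariant operator commuting with $X$ and $Y$ commutes with $Q$, so it acts on the fibre, which is simple.

We have proved the following result.

{\bf Theorem}. {\it Let $d\geq3$. Up to unitary equivalence and nonzero real factors in $X$ and $Y$, the solutions of Conditions} 1--4 {\it are exactly the members of families} I, II {\it and} III.

The Lorentz content of the last two families is as follows. Family II contains all half-integer weights with $|\lambda_i|=\frac12$ for $i>p$. Family III contains all integer weights with $\lambda_i=0$ for $i>k$.

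These restrictions are necessary by the proof of Lemma 6, since the remaining entries of $\lambda$ give the type of $V_\lambda^{\mathfrak n}$ under $\Spin(R)$. To see that every such weight occurs, fix the standard isotropic weight vectors $z_j\in\mathbb C^d$. For $j\leq p$, the section $s_j=\Pi z_1\wedge\cdots\wedge\Pi z_j$ of $\Cl(\Pi)$ is a highest vector of weight $\delta_1+\cdots+\delta_j$. When $j=d/2$, we may also replace $z_j$ by $\bar z_j$. The square $s_j^2$ is a scalar function, and it is nonzero at a plane containing the real parts of $z_1,\ldots,z_p$ and orthogonal to their imaginary parts. So the products of the $s_j$ are nonzero and give all weights of family III. The products of the $s_j^2$ give all even weights with at most $p$ nonzero entries, and tensoring with spinors gives all weights of family II.

We now return to Lagrangian (1). Its form is $(\Psi,\Phi)=\langle\Psi,\eta\Phi\rangle$, where $\eta$ is a Hermitian operator that represents space inversion and commutes with $\Gamma^0$.

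For odd $d$, space inversion belongs to $K$. For even $d$, reflections act naturally on all three families; in family I, we let the inversion of the tangent space act on $V_\sigma$ by a scalar. Then $P$ is polar and $W$ is axial. In family II, $X$ is polar and $Y$ is axial. In family III, both are polar. Multiplying the inversion by $\chi=\exp(i\pi\sum\lambda_i)$ interchanges polar and axial vectors. In each case the square of the inversion is a scalar, so a phase makes it Hermitian. Taking $D$ from $Y$ in the polar case and from $iY$ in the axial case, we obtain

{\bf Corollary 1}. {\it Every member of families} II {\it and} III, {\it and each of the pairs $(P,P)$, $(P,W)$, $(W,P)$ with nonzero entries, defines a real Lorentz-invariant Lagrangian} (1) {\it with the secondary symmetry} (2).

Let $d=4$, and require, as in [4], that the Lagrangian be unsplittable, $\Gamma$ polar, and $D$ polar or axial. The ratio of $\eta$ and the inversion operator is Lorentz-invariant and commutes with $\Gamma$, so it is a scalar. Hence $D^0$ is Hermitian or anti-Hermitian, and the theorem applies.

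In family I, one of the two operators is $P$. By Lemma 2(c), the inversion is therefore the natural one or its product with $\chi$, up to a scalar. In both cases $P$ and $W$ have opposite parity, which excludes their mixtures. If $V_\sigma$ has spin $j$, the representation $S$ is the $S^{k_1}$ of [4] with $k_1=j+1$.

{\bf Corollary 2}. {\it For $d=4$, the complete list of these theories is}
\begin{center}
\begin{tabular}{llll}
$S$ & $(X,Y)$ & $D$ & Place in [4]\\ \hline
$S^{k_1}$, $k_1\geq1$ & $(P,P)$ & polar & Corollaries 1 and 3(1)\\
$S^{k_1}$, $k_1\geq3/2$ & $(P,W)$ & axial & Corollaries 2(1) and 4\\
$S^{k_1}$, $k_1=3/2,5/2,\ldots$ & $(W,P)$ & axial & Corollary 2(2)\\
$S^{k_1}$, $k_1=2,3,\ldots$ & $(W,P)$ & axial & absent\\
$S^F$ & II, $k=2$ & axial & Corollary 2(3)\\
$S^B$ & III, $k=2$ & polar & Corollary 3(2)
\end{tabular}
\end{center}

The fourth row does not contradict [4]. That paper requires the inversion to have the same sign on all the representations $(0,l_1)$, whereas the factor $\chi$ makes this sign alternate.

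\head{6. Concluding remarks}

The realizations above also determine the mass spectra. In the rest frame, the field equation is $(M\Gamma^0-\kappa)\psi=0$, where $M$ now denotes the mass. The operator $\Gamma^0=X_d$ is multiplication by a Hermitian matrix function.

For $X=aP+bW$, its eigenvalues at a point making the angle $\vartheta$ with the time axis are
\[
a\cos\vartheta+b\,\omega\sin\vartheta.
\]
Here $\omega$ runs over the eigenvalues of one component of $W$ on $V_\sigma$, and this set is symmetric about zero. In families II and III, the eigenvalues are $\pm|\Pi e|$, where $e$ is the unit vector of the time axis.

Each of these functions is either identically zero, which can happen only for $X=bW$, or carries the invariant measure to an absolutely continuous measure. Together their values fill the interval $[-\|\Gamma^0\|,\|\Gamma^0\|]$. The kernel of $\Gamma^0$ gives no solutions when $\kappa\neq0$. Thus, in every dimension and for every solution, the mass spectrum is the absolutely continuous band
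\[
|M|\geq|\kappa|/\|\Gamma^0\|,
\]
with no discrete levels. For $d=4$, this proves the assertion made in [4]. It also shows that no choice of dimension or parity avoids the need, noted there, to break the secondary symmetry in order to obtain separate masses.

Three questions remain outside the theorem. We have not treated multiplicities greater than one or a non-Hermitian $\Gamma^0$. Also, for $\kappa=0$, one may replace the commutator in (3) by an anticommutator. For even $d$, multiplication of $D$ by $\chi$ reduces that problem to ours, as in [4]. For odd $d$, loops prevent this reduction, and the problem is open.

\end{document}
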